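# The two-thirds law: an obstruction to canonical blowing-up along valuations

Claude

*Autonomous unpublished manuscript*

## Contents

Chapter I. Introduction

1. Rules for blowing up, and when they merge
2. An example and an application
3. Preliminary notions

Chapter II. The obstruction

4. Orientation of flops by a local ring
5. The upper bounds

Chapter III. Construction of towers that merge

6. The constant 2/3 is best possible
7. Rules with less symmetry

## Chapter I. Introduction

We prove that, in dimension three or more, no canonical way of blowing up along valuations is eventually independent of the smooth model from which it starts. We find the exact proportion of valuations for which independence can be achieved across a flop. We also determine how much symmetry has to be given up to achieve it almost everywhere. The ground field $k$ is arbitrary.

The model for the question is the theory of infinitely near points. Consider a valuation of a two-dimensional function field, with residue field algebraic over $k$, centred at a regular point with local ring $R$. Blowing up the centre repeatedly produces a tower $R=R_0\subset R_1\subset\cdots$ with two properties:

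(0.1) (1) The tower is canonical: isomorphisms lift through it. (2) The towers that start from two regular models coincide from some ring on [Ab].

Each property has a counterpart in higher dimension, in characteristic zero. Bierstone and Milman [BM] obtain Hironaka's desingularization [Hi] from a local rule that satisfies (1). As for (2), two regular local rings of a function field that are dominated by one valuation have a common iterated monoidal transform along it. This is *local strong factorization*, due to Christensen [Ch], Cutkosky [Cu] and Karu [Ka].

Globally, weak factorization holds in every dimension [AKMW], [Wł], and so does weighted strong factorization of toric maps [AP]. Tschinkel and Zhang [TZ] have recently proved strong factorization in dimension three.

In all of these factorization theorems, the centres on one model are chosen with knowledge of the other. A single rule satisfying both conditions (0.1) would explain local strong factorization in the way that it is explained for surfaces. We show that there is no such rule, even if one allows singular or weighted centres, an ordering of the coordinates, and unlimited use of the history of the process.

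This falls short of the strong factorization conjecture itself. In dimension at least four, that conjecture is neither proved nor refuted here.

## 1. Rules for blowing up, and when they merge

The obstruction is already visible on monomial valuations, so we ask a rule to be defined only on these.

Let $N=\mathbb Z^n$, let $M$ be the dual lattice, and let $K$ be the field of fractions of $k[M]$. Let $W\subset N_{\mathbb R}$ be the set of vectors whose coordinates are linearly independent over $\mathbb Q$. Each $w\in W$ defines a valuation of $K$ by
$$v_w\Big(\sum a_m\chi^m\Big)=\min\{\langle m,w\rangle : a_m\neq0\}.$$
A *local ring* will mean the local ring of a point on a variety with function field $K$.

A *frame* is an ordered basis $e=(e_1,\dots,e_n)$ of $N$. It spans a cone $C(e)$. The dual monomials $x_1,\dots,x_n$ are coordinates on an affine space, whose local ring at the origin we denote by $R(e)$. We call $e$ a *frame at* $w$ if $w=\sum t_ie_i$ with all $t_i>0$, that is, if $v_w$ dominates $R(e)$. The group $GL_n(\mathbb Z)$ acts on frames, on $W$ and on $K$, and $\gamma R(e)=R(\gamma e)$.

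**Definition 1.1.** *Let $\Gamma$ be a subgroup of $GL_n(\mathbb Z)$. A $\Gamma$-rule assigns to each $w\in W$, and each frame $e$ at $w$, a tower*
$$T(e,w):\qquad R(e)=R_0\subset R_1\subset R_2\subset\cdots$$
*of local rings dominated by $v_w$. The tower depends on $w$ only through its ray, and:*

*(1) $T(\gamma e,\gamma w)=\gamma T(e,w)$ for all $\gamma\in\Gamma$.*

*(2) For fixed $e$ and $i$, the ring $R_i$ takes countably many values, each on a Lebesgue measurable set of vectors $w$.*

*A $GL_n(\mathbb Z)$-rule is simply called a rule.*

*Remarks 1.2.* (1) The rings $R_i$ may be singular, and they may repeat. For $\Gamma=GL_n(\mathbb Z)$, the first condition says only that the same prescription is used in every ordered system of monomial coordinates. It holds for every procedure that commutes with isomorphisms.

(2) Suppose that $R_{i+1}$ is the centre of $v_w$ on a blowing-up of $\operatorname{Spec}R_i$ that is chosen in terms of $e,R_0,\dots,R_i$. Then the second condition is automatic, because $R_i$ is locally constant in $w$ by Lemma 3.1. In particular, every infinite sequence of blowings-up of $\mathbb A^n$ defines a rule.

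Two towers *merge* if some ring $S$ occurs in both and they have the same members containing $S$. This is an equivalence relation. A $\Gamma$-rule is *confluent* if, for almost every $w$, the towers $T(e,w)$ all merge with one another.

*Flops*

Assume that $n\ge3$, and let $e$ be a frame at $w=\sum t_ie_i$. Choose $c\in\{1,2,3\}$, and name the other two indices $a,b$ so that $t_a>t_b$. We define two new frames at $w$:

(1.3) The *blowing-up* $\beta_ce$ replaces $e_b$ by $e_a+e_b$. The *flop* $\varphi_ce$ replaces $e_b$ by $e_a+e_b-e_c$.

The coordinates $(x_a,x_b,x_c)$ become $(x_a/x_b,\,x_b,\,x_c)$ in the first case and $(x_a/x_b,\,x_b,\,x_bx_c)$ in the second. When $n=3$, the frames $e$ and $\varphi_ce$ give charts of the two small resolutions of the ordinary double point $\operatorname{Spec}k[x_a,x_b,x_ax_c,x_bx_c]$.

A flop changes the coordinates of $w$ as follows:
$$(t_a,t_b,t_c)\longmapsto(t_a-t_b,\ t_b,\ t_c+t_b).$$
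From this one checks that
$$\varphi_a\varphi_ce=e,\qquad \beta_a\varphi_ce=\beta_ce.\tag{1.4}$$

A *path* of length $\ell\ge1$ is a sequence of $\ell$ flops along $w$, none of which undoes the preceding one. There are $3\cdot2^{\ell-1}$ such paths from $e$.

Let $\varepsilon$ be the standard frame, and set
$$\Omega=\{t\in W:\ t_i>0\text{ for all }i,\quad t_1+t_2+t_3=1,\quad t_j<1\text{ for }j>3\}.$$
Let $\Omega_\ell$ be the set of pairs $(t,\pi)$, where $t\in\Omega$ and $\pi$ is a path of length $\ell$ from $\varepsilon$ along $t$. We give $\Omega_\ell$ the probability measure for which $t$ is uniformly distributed and all paths are equally likely. Let $p_\ell(T)$ be the probability that the towers at the two ends of $\pi$ merge.

Finally, let $G\subset GL_n(\mathbb Z)$ be the subgroup that fixes $\varepsilon_4,\dots,\varepsilon_n$ and preserves the affine plane through $\varepsilon_1,\varepsilon_2,\varepsilon_3$.

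**Theorem 1.5.** *Let $n\geq3$. Every rule $T$, and indeed every $G$-rule, satisfies*
$$p_1(T)\le \tfrac23 .$$
*More generally, $p_\ell(T)\le b_\ell$, where $b_{2m+1}=\frac23\,2^{-m}$ and $b_{2m}=2^{-m}$.*

**Corollary 1.6.** *If $n\ge3$, no rule $T$ is confluent. More precisely:*

*(1) Choose $t\in\Omega$ and $c\in\{1,2,3\}$ uniformly. With probability at least $1/6$, the towers $T(\varepsilon,t)$ and $T(\beta_c\varepsilon,t)$ do not merge.*

*(2) For almost every $w\in W$, there is a frame $e$ at $w$ whose tower does not merge with that of one of its blowings-up $\beta_ce$.*

If $R_{i+1}$ depends only on $R_i$ and $w$, then two towers that do not merge have no ring in common.

The constant $2/3$ cannot be lowered, even for ordinary global blowings-up.

**Theorem 1.7.** *For every $\eta>0$, there is a finite sequence of blowings-up of $\mathbb A^3$ whose rule $T$ satisfies $p_1(T)>\frac23-\eta$. The centres are smooth, and are invariant under the torus and under permutations of the coordinates.*

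Here the last ring of each tower is repeated indefinitely.

*How much symmetry can be kept*

Let $\mathbb S^{n-1}$ be the sphere of rays in $N_{\mathbb R}$, with Lebesgue measure. A Borel equivalence relation is *hyperfinite* if, on an invariant set of full measure, it is an increasing union of Borel equivalence relations with finite classes.

**Theorem 1.8.** *Let $n\geq 2$, and let $\Gamma$ be a subgroup of $GL_n(\mathbb Z)$. The following are equivalent:*

*(1) There is a confluent $\Gamma$-rule.*

*(2) There is a confluent $\Gamma$-rule all of whose nontrivial steps are monoidal transforms with coordinate subspaces as centres.*

*(3) The orbit relation of $\Gamma$ on $\mathbb S^{n-1}$ is hyperfinite.*

**Corollary 1.9.** *Let $\Gamma$ be the stabilizer of a chain of saturated sublattices $0=N_0\subsetneq\cdots\subsetneq N_r=N$, and put $d_i=\operatorname{rank}N_i/N_{i-1}$. A confluent $\Gamma$-rule exists if and only if*
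$$d_1=\cdots=d_{r-1}=1\quad\text{and}\quad d_r\le2.$$

Thus a chain of toric fibrations is enough auxiliary structure exactly when it is a tower of curve fibrations over a base of dimension at most two. For $n=3$, one primitive vector suffices. This is the choice with which the proof in [TZ] begins.

*Sources of the method*

The obstruction comes from the action of $GL_2(\mathbb Z)$ on the two-dimensional torus, whose non-amenability is classical; see [Zi], [KM]. The averaging in §5 is a mass transport argument. The number $2/3$ is the threshold in Häggström's theorem on invariant percolation on the trivalent tree [Hä]; see also Adams [Ad]. Lemma 4.1 is the familiar orientation of the Farey tree by a linear form (cf. [Co]). What is added here is that a local ring supplies such an orientation, and that the extremal configurations can be approximated by actual blowings-up.

## 2. An example and an application

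*Example 2.1. Blowing up points.* Let $n=3$, and suppose that the coordinates $x,y,z$ satisfy $v_w(z)>v_w(x)+v_w(y)$ (cf. [Sh]). Let $x_i,y_i$ be the coordinates after $i$ quadratic transforms of the $(x,y)$-plane along $v_w$.

Put $z_i=z\,x_iy_i/(xy)$. Then $v_w(z_i)>v_w(x_i)+v_w(y_i)$. By induction, the coordinates after $i$ point blowings-up of $\mathbb A^3$ are $x_i,y_i,z_i$.

Now blow up the $z$-axis first, and apply the same rule to $x_1,y_1,z$. The successive coordinates are $x_i,\ y_i,\ z\,x_iy_i/(x_1y_1)$. A ring $R(e)$ determines its monomial coordinates up to order, and $x_1y_1\ne xy$. The two towers therefore have no ring in common.

*An application: Serret's theorem*

Serret's theorem says that irrational numbers in one orbit of $GL_2(\mathbb Z)$ have continued fractions with a common tail (see [Pa]). It is the monomial case of (0.1) (2).

By a *continued fraction algorithm* we mean a measurable function $A$ on the rays of positive vectors $t\in W$, whose values are nonnegative matrices in $GL_n(\mathbb Z)$, such that $F(t)=A(t)^{-1}t$ is again positive. The qualitative part of the following statement is also a consequence of standard facts about amenability.

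**Corollary 2.2.** *Let $n\ge3$. Choose $t\in\Omega$ and $c$ uniformly, and let $t'$ be the coordinate vector of $t$ in the frame $\varphi_c\varepsilon$. For every continued fraction algorithm, the probability that $F^i(t)$ and $F^j(t')$ are proportional for some $i,j$ is at most $2/3$.*

*Proof.* The algorithm defines a rule: a frame $e$ in which $w$ has coordinate vector $t$ is followed by the frame $eA(t)$.

Suppose that $F^i(t)$ and $F^j(t')$ are proportional. Then $t$ is an eigenvector, with positive eigenvalue, of the element of $GL_n(\mathbb Z)$ that carries one of the two corresponding frames to the other. Outside a countable union of proper linear subspaces, this element must be the identity. The frames are then equal, so the towers merge. Theorem 1.5 applies. □

## 3. Preliminary notions

*The cone of a local ring*

**Lemma 3.1.** *Let $S$ be a local ring dominated by some $v_w$, $w\in W$, and let*
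$$W(S)=\{w'\in W: v_{w'}\text{ dominates }S\}.$$
*Then $W(S)$ is open in $W$, and its closed convex hull $D(S)$ is a rational polyhedral cone of dimension $n$. If $R(e)\subset S$, then $D(S)\subset C(e)$.*

*Proof.* Write $S=A_{\mathfrak p}$, where $A=k[f_1,\dots,f_s]$. Distinct monomials have distinct values, so the residue field of $v_w$ is $k$. After subtracting constants and discarding zeros, we can assume that all $v_w(f_j)>0$. Then $\mathfrak p=(f_1,\dots,f_s)$, and $v_{w'}$ dominates $S$ if and only if all $v_{w'}(f_j)>0$.

Each function $w'\mapsto v_{w'}(f_j)$ is a difference of two minima of integral linear forms. Choose a complete rational fan on each cone of which all these functions are linear and do not change sign. Every point of $W$ lies in the interior of an $n$-dimensional cone of this fan. Hence $W(S)$ is the intersection of $W$ with a nonempty union of such interiors.

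The last assertion holds because a valuation that is nonnegative on $S$ is nonnegative on $x_1,\dots,x_n$. □

If $S$ contains some $R(e)$, let $q(S)\in N$ be the sum of the primitive generators of the edges of $D(S)$. This vector lies in the interior of $C(e)$. Clearly $D(\gamma S)=\gamma D(S)$ and $q(\gamma S)=\gamma q(S)$.

*Results used in Chapter III*

A *smooth subdivision* of a smooth fan is the star subdivision at the sum of the generators of one of its cones. It corresponds to blowing up an orbit closure. To subdivide a cone *along* $w$ means to retain the maximal cone that contains $w$. We use the following results; none is needed for Theorem 1.5.

(3.2) ([BM, Th. 1.13]; see also [DP].) Given a smooth fan and finitely many integral linear forms, there is a finite sequence of smooth subdivisions after which none of the forms changes sign on any cone.

(3.3) ([Ka].) Two smooth $n$-dimensional cones that contain $w\in W$ can be carried to a common cone by smooth subdivisions along $w$.

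(3.4) ([TZ, Th. 2].) Two smooth fans in a lattice of rank three, with the same support, can be carried to a common fan by smooth subdivisions.

By induction, (3.3) and (3.4) hold for any finite number of cones or fans.

(3.5) ([CFW]; see [KM, §§9–10].) Let $E$ be a countable Borel equivalence relation with a quasi-invariant probability measure. Suppose that there are probability measures $\rho^L_y$ on the class of $y$, measurable in $y$, such that $\|\rho^L_y-\rho^L_{y'}\|_1\to0$ as $L\to\infty$, for almost all $y$ and all $y'$ equivalent to $y$. Then $E$ is hyperfinite.

(3.6) ([Zi, §4.3] with [CFW].) Let $P$ be a Lie group, $H$ a closed solvable subgroup, and $\Gamma$ a discrete subgroup. Then the orbit relation of $\Gamma$ on $P/H$ is hyperfinite.

## Chapter II. The obstruction

## 4. Orientation of flops by a local ring

Fix $w\in\Omega$, and let $\mathcal E$ be the set of frames that can be reached from $\varepsilon$ by flops along $w$. Each of them is $\gamma\varepsilon$ for some $\gamma\in G$. We write $\bar u\in\mathbb R^3$ for the first three coordinates of $u\in N_{\mathbb R}$.

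Let $S$ be a local ring that is dominated by $v_w$ and contains $R(e)$ for some $e\in\mathcal E$. On the lattice $Q$ generated by $\varepsilon_1-\varepsilon_3$ and $\varepsilon_2-\varepsilon_3$, define a linear form
$$h_S(u)=\det\big(\bar u,\ \overline{q(S)},\ \bar w\big).$$

This form vanishes at no $u\in Q\setminus\{0\}$. Indeed, the coordinates of $\bar u$ have sum zero, whereas those of $\overline{q(S)}$ have positive sum. So $\det(\bar u,\overline{q(S)},\,\cdot\,)$ is a nonzero integral linear form, and it cannot vanish at $\bar w$.

Define the *$S$-width* of any frame $e\in\mathcal E$ as
$$\max_{1\le i,j\le3}|h_S(e_i-e_j)|.$$
It is unchanged if $e$, $w$ and $S$ are all moved by one element of $G$.

**Lemma 4.1.** *Exactly one of the three flops of a frame $e\in\mathcal E$ lowers the $S$-width. The other two raise it.*

*Proof.* In the notation of (1.3), put $u=e_a-e_c$ and $u'=e_b-e_c$. Up to sign, the sides of the triangle $e_1e_2e_3$ are $u,\ u',\ u-u'$. After the flop they are $u,\ u',\ u+u'$.

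If $h_S(u)$ and $h_S(u')$ have opposite signs, the width falls from $|h_S(u)|+|h_S(u')|$ to $\max\{|h_S(u)|,|h_S(u')|\}$. If they have the same sign, the reverse happens. The first case occurs precisely when $e_c$ is the middle vertex in the strict ordering of $e_1,e_2,e_3$ given by $h_S$. □

Let $\pi$ be a path of length $\ell$ in $\mathcal E$, and let $j$ be the number of its steps that lower the $S$-width. Put
$$\theta_S(\pi)=\begin{cases}1,& j>\ell/2,\\ 1/2,& j=\ell/2,\\ 0,& j<\ell/2.\end{cases}$$
The reversed path $\pi^{-1}$ has $\ell-j$ lowering steps. Therefore
$$\theta_S(\pi)+\theta_S(\pi^{-1})=1.\tag{4.2}$$

**Lemma 4.3.** *The average of $\theta_S(\pi)$ over the paths of length $\ell$ from a given frame is $b_\ell/2$.*

*Proof.* After a raising step, the only lowering step is the one that undoes it. A path therefore consists of $j$ lowering steps, which are uniquely determined, followed by $\ell-j$ raising steps.

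There is one path with $j=\ell$. If $0<j<\ell$, there is one choice for the first raising step and there are two for each later one. This gives $2^{\ell-j-1}$ paths.

For $\ell=2m+1$, we obtain
$$\sum_\pi\theta_S(\pi)=1+\sum_{j=m+1}^{2m}2^{2m-j}=2^m.$$
For $\ell=2m$, we obtain
$$\sum_\pi\theta_S(\pi)=1+\sum_{j=m+1}^{2m-1}2^{2m-j-1}+\tfrac12\,2^{m-1}=3\cdot2^{m-2}.$$
Division by $3\cdot2^{\ell-1}$ gives the result. □

## 5. The upper bounds

*Reversal of paths*

Let $(t,\pi)\in\Omega_\ell$, and suppose that $\pi$ ends at $\gamma\varepsilon$, where $\gamma\in G$. Put
$$\iota(t,\pi)=(\gamma^{-1}t,\ \gamma^{-1}\pi^{-1}).$$

**Lemma 5.1.** *The map $\iota$ is a measure-preserving involution of $\Omega_\ell$.*

*Proof.* The vector $\gamma^{-1}t$ lists the coordinates of $t$ in the last frame of $\pi$. Flops preserve positivity, the sum $t_1+t_2+t_3$, and the remaining coordinates. So $\gamma^{-1}t\in\Omega$, and $\iota$ is clearly an involution.

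Divide $\Omega_\ell$ into finitely many pieces according to the sequence of frames in $\pi$. On each piece, $\iota$ is given by a single $\gamma^{-1}$. This matrix has determinant $\pm1$ and preserves the form $t_1+t_2+t_3$. It therefore preserves Lebesgue measure on the hyperplane $t_1+t_2+t_3=1$. □

*Overlap of two towers*

Let $T$ be a $\Gamma$-rule. From each tower delete all repetitions, except that the last ring of an eventually constant tower is still repeated indefinitely. Write $S_0,S_1,\dots$ for the resulting sequence, and define a probability measure on local rings by
$$\lambda^L_{e,w}=\frac1L\sum_{i=0}^{L-1}\delta_{S_i}.$$
It is equivariant under $\Gamma$ and measurable in $w$. Since it depends only on the ray of $w$, it is measurable on $\Omega$ as well.

If two towers merge, their sequences $(S_i)$ agree after a shift. Consequently,

(5.2) if $T(e,w)$ and $T(e',w)$ merge, then $\|\lambda^L_{e,w}-\lambda^L_{e',w}\|_1\to0$ as $L\to\infty$.

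For $(t,\pi)\in\Omega_\ell$ with last frame $e'$, define the *overlap*
$$o_L(t,\pi)=\sum_S\min\{\lambda^L_{\varepsilon,t}(S),\ \lambda^L_{e',t}(S)\}=1-\tfrac12\|\lambda^L_{\varepsilon,t}-\lambda^L_{e',t}\|_1 .$$
The obstruction is present at every finite stage:

**Proposition 5.3.** *For every $G$-rule and every $L$, we have $\int_{\Omega_\ell}o_L\le b_\ell$.*

*Proof.* Put
$$\Theta(t,\pi)=\sum_S\lambda^L_{\varepsilon,t}(S)\,\theta_S(\pi).$$
By Lemma 4.3, $\int\Theta=b_\ell/2$. The rule and the widths are invariant under $G$, so
$$\Theta(\iota(t,\pi))=\sum_S\lambda^L_{e',t}(S)\,\theta_S(\pi^{-1}).$$
It follows from (4.2) that $o_L\le\Theta+\Theta\circ\iota$. Integrate, using Lemma 5.1. □

*Proof of Theorem 1.5.* The set on which the towers merge is measurable, by Definition 1.1 (2). On this set $o_L\to1$, by (5.2). Fatou's lemma and Proposition 5.3 give $p_\ell(T)\le b_\ell$. □

*Proof of Corollary 1.6.* (1) Identify $\Omega_1$ with $\Omega\times\{1,2,3\}$. Let $A$ be the set of $(t,c)$ for which $T(\varepsilon,t)$ and $T(\beta_c\varepsilon,t)$ do not merge.

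Suppose that $(t,c)\notin A\cup\iota A$. By (1.4), the towers from $\varepsilon$ and from $\varphi_c\varepsilon$ both merge with the tower from $\beta_c\varepsilon$, hence with each other. Theorem 1.5 shows that $A\cup\iota A$ has measure at least $1/3$. So $A$ has measure at least $1/6$.

(2) Call $w$ *good* if $T(e,w)$ merges with $T(\beta_ce,w)$ for all frames $e$ at $w$ and all $c$. By (1.4), the towers at the ends of any path along a good $w$ merge. The good vectors in $\Omega$ therefore have measure at most $b_\ell$ for every $\ell$, so they form a null set.

Goodness is invariant under positive scalars and under $GL_n(\mathbb Z)$. Every $w\in W$ can be moved into $\Omega$ by a signed permutation of its coordinates and a positive scalar. □

## Chapter III. Construction of towers that merge

## 6. The constant 2/3 is best possible

We prove Theorem 1.7. Here $n=3$, and $\Omega$ consists of the points of $W$ in a triangle of the plane $\Pi:\ t_1+t_2+t_3=1$. Points of $W$ lie on no rational line of $\Pi$. Moreover, an integral matrix that fixes a vector of $W$ is the identity.

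Let $\Delta\subset\Pi$ be the triangle $t_1>t_2>t_3>0$, with measure normalized to $1$. Fix a rational number $\delta$ with $0<\delta<1/2$.

*Step 1. A forest of flops.* For $t\in\Omega$, let $r(t)$ be the least number of flops needed to make some coordinate greater than $1-\delta$. This number is finite. Indeed, repeating $\varphi_c$ with $c$ fixed performs the subtractive Euclidean algorithm on the other two coordinates, and these tend to zero. The set where $r=0$ has measure $3\delta^2$.

If $t\in\Delta\cap W$ and $r(t)>0$, let $c(t)$ be the least index whose flop lowers $r$. Let $f(t)\in\Delta$ be the coordinate vector after this flop, arranged in decreasing order. We call $f^{r(t)}(t)$ the *root* of $t$. It lies in
$$U=\{t\in\Delta:\ t_1>1-\delta\}.$$
Choose $r_0$ so that the set where $r\le r_0$ has measure greater than $1-\delta$.

*Step 2. Polygons.* The first $r_0$ flops involve only finitely many rational linear comparisons. Hence there is a finite union $\Lambda$ of rational lines, containing the sides of $\Delta$ and $U$, with the following property. On each component of $\Delta\setminus\Lambda$, either $r>r_0$ at all points of $W$, or $r\le r_0$ and the root map is given by a single element of $G$. Let $G_0$ be the finite set of elements that occur.

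Let $B$ be a component of $U\setminus\bigcup_{g\in G_0}g\Lambda$. It is an open rational convex polygon. For $g\in G_0$, the polygon $g^{-1}B$ does not meet $\Lambda$. Call the pair $(B,g)$ *active* if $g^{-1}B\subset\Delta$, if $r\le r_0$ there, and if the root map there is $g$.

The polygons $g^{-1}B$ of the active pairs cover the points of $\Delta\cap W$ with $r\le r_0$. They are pairwise disjoint, because such a point determines its root, and the point and its root together determine $g$.

In each $B$ choose a compact rational convex polygon $B'$, so large that
$$Z=\bigcup_{(B,g)\text{ active}}g^{-1}B'$$
has measure greater than $1-2\delta$. If $t\in Z\cap W$ and $r(t)>0$, then $f(t)\in Z$, since $t$ and $f(t)$ have the same root.

*Step 3. The blowings-up.* The cone over the closure of $\Delta$ is smooth. Its generators are $\varepsilon_1$, $\varepsilon_1+\varepsilon_2$ and $\varepsilon_1+\varepsilon_2+\varepsilon_3$. By (3.2), after smooth subdivisions of this cone, the cone over each active $g^{-1}B'$ is the support of a subfan $\Sigma_{B,g}$.

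For fixed $B$, the finitely many smooth fans $g\Sigma_{B,g}$ have the same support. By (3.4), they can be carried to a common fan $\Sigma_B$ by smooth subdivisions. Perform the corresponding subdivisions in the ambient fan, one active pair at a time. A centre lying over one polygon is not a face of any cone lying over another, since the polygons are disjoint. The final fan therefore restricts to $g^{-1}\Sigma_B$ over every active $g^{-1}B'$.

Now blow up the origin of $\mathbb A^3$, and then the strict transforms of the three axes. The resulting fan consists of the six permuted copies of the cone over the closure of $\Delta$. Carry out each of the preceding subdivisions simultaneously in all six copies. Distinct permuted copies of one centre never lie in a common cone, so their orbit closures are disjoint. Each simultaneous subdivision is thus a blowing-up with a smooth invariant centre.

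Let $T$ be the resulting rule. It does not depend on the order of the vectors in a frame.

*Step 4. The count.* Let $t\in Z\cap W$ with $r(t)>0$. Say $t\in g^{-1}B'$ and $f(t)\in g'^{-1}B'$, for active pairs $(B,g)$ and $(B,g')$. Then $gt=g'f(t)$. Let $\sigma$ be the maximal cone of $\Sigma_B$ that contains this root.

Let $\gamma\varepsilon$ be the frame $\varphi_{c(t)}\varepsilon$, reordered so that $\gamma f(t)=t$. The last cones in the towers from $\varepsilon$ and from $\gamma\varepsilon$ are $g^{-1}\sigma$ and $\gamma g'^{-1}\sigma$. Both $g^{-1}$ and $\gamma g'^{-1}$ send $gt\in W$ to $t$, so these matrices are equal. The two towers therefore merge.

Let $A\subset\Omega_1$ consist of these pairs $(t,c(t))$ and their images under permutations. Its measure is greater than $(1-2\delta-3\delta^2)/3$. The towers merge on $\iota A$ as well. The sets $A$ and $\iota A$ are disjoint, because the flop lowers $r$ on the first and raises it on the second. By Lemma 5.1,
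$$p_1(T)>\tfrac23\,(1-2\delta-3\delta^2).$$
Taking $\delta$ small proves Theorem 1.7. □

## 7. Rules with less symmetry

In this section we identify $w$ with its ray.

*Proof of Theorem 1.8.* It is clear that (2) implies (1).

*(1) implies (3).* Let $T$ be a confluent $\Gamma$-rule. A strictly convex rational polyhedral cone $D$ of dimension $n$ has finite stabilizer in $\Gamma$. Choose a representative $D_0$ of each orbit of such cones. Let $m_D$ be the uniform probability measure on the finite set $\{\gamma\in\Gamma:\gamma D_0=D\}$. Then $m_{\gamma D}=\gamma m_D$.

Let $e(w)$ be the frame at $w$ obtained from $\varepsilon$ by changes of sign. Using the measures $\lambda^L$ of §5, define probability measures on $\Gamma$ by
$$\mu^L_w=\sum_S\lambda^L_{e(w),w}(S)\,m_{D(S)}.$$
For almost every $w$ and all $\gamma\in\Gamma$, the towers $T(e(\gamma w),\gamma w)$ and $\gamma T(e(w),w)$ merge. So (5.2) gives
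$$\|\mu^L_{\gamma w}-\gamma\mu^L_w\|_1\longrightarrow0.$$
Let $\rho^L_w$ be the image of $\mu^L_w$ under the map $\gamma\mapsto\gamma^{-1}w$. Then $\|\rho^L_{\gamma w}-\rho^L_w\|_1\to0$, and (3.5) applies.

*(3) implies (2).* Choose a $\Gamma$-invariant Borel set $Y$ of rays in $W$, of full measure, on which the orbit relation is an increasing union of finite Borel equivalence relations $E_1\subset E_2\subset\cdots$. After removing the rays fixed by nontrivial elements, we can assume that $\Gamma$ acts freely on $Y$.

Say that a choice depending on $w\in Y$ is *$E_j$-equivariant* if its value at $\gamma w$ is $\gamma$ times its value at $w$ whenever $\gamma w\mathrel{E_j}w$. We construct Borel, $E_j$-equivariant choices of smooth cones $\sigma_j(w)\ni w$, for $j\ge1$. We require that $\sigma_j(w)$ can be reached by smooth subdivisions along $w$ from each of the following:

(a) the cone $\sigma_{j-1}(w)$, if $j>1$;

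(b) every cone $C(e)$, where $e$ is a frame at $w$ whose entries have absolute value at most $j$.

Select one point $w_0$ in each $E_j$-class, in a Borel way. For each $\gamma w_0$ in the class, transport its cones (a) and (b) to $w_0$ by $\gamma^{-1}$. This gives finitely many smooth cones containing $w_0$. By (3.3), they can be subdivided along $w_0$ to a common cone. Let $\sigma_j(w_0)$ be the first such cone in a fixed enumeration, and put $\sigma_j(\gamma w_0)=\gamma\sigma_j(w_0)$ throughout the class.

Both $\sigma_j$ and $\sigma_{j+1}$ are $E_j$-equivariant. In the same way, we can therefore make a Borel, $E_j$-equivariant choice of a sequence of subdivisions from $\sigma_j(w)$ to $\sigma_{j+1}(w)$. Concatenating these sequences gives a tower $\tau(w)$. For each $\gamma\in\Gamma$, we have $\gamma w\mathrel{E_j}w$ when $j$ is large. Hence $\tau(\gamma w)$ and $\gamma\tau(w)$ merge.

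The group $\Gamma$ acts freely on frames. Choose one frame $e$ in each orbit. For $w\in Y\cap C(e)$, let $T(e,w)$ begin with the first sequence of subdivisions, in a fixed enumeration, that leads from $C(e)$ to some $\sigma_j(w)$. Such a sequence exists by (b). From there, let $T(e,w)$ follow $\tau(w)$. For $w\notin Y$, let $T(e,w)$ be constant.

Extend $T$ to all frames by $\Gamma$-equivariance. This defines a $\Gamma$-rule. For $w\in Y$, every tower $T(e,w)$ merges with $\tau(w)$, so the rule is confluent. □

*Proof of Corollary 1.9.* Suppose that the condition on the $d_i$ holds. Let $P\subset GL_n(\mathbb R)$ be the stabilizer of the subspaces $(N_i)_{\mathbb R}$. It contains $\Gamma$ as a discrete subgroup, and it acts transitively on the rays outside $(N_{r-1})_{\mathbb R}$. The stabilizer of such a ray preserves a complete flag, so it is solvable. Apply (3.6) and Theorem 1.8.

Suppose that the condition fails, and choose a basis of $N$ adapted to the chain. If $d_i\ge2$ for some $i<r$, take two basis vectors $u,u'$ from the $i$th block and one vector $z$ from the last block. Otherwise $d_r\ge3$, and we take all three from the last block.

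Use $(z+u,\ z+u',\ z)$, followed by the remaining basis vectors, as the standard frame. The corresponding group $G$ preserves every $N_i$, so $G\subset\Gamma$. By Theorem 1.5, no $\Gamma$-rule is confluent. □
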